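\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}}

\title{The discrete cosine transform has simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the discrete Fourier transform and their multiplicities are classical. Much less is known for the discrete cosine transform used in image coding (the DCT-II). In 2002 Cariolaro, Erseghe and Kraniauskas conjectured that its eigenvalues are distinct in every dimension $N$. In this paper we prove this conjecture, and we show that any two eigenvalues differ by at least $1/(35N^2)$. We also count the eigenvalues in each half-plane and find their limiting distribution, which consists of two triangular densities centered at $\pm1$. Finally, we prove that all eight non-symmetric members of the family of sixteen discrete cosine and sine transforms have simple spectrum.
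\end{abstract}

\section{Introduction}

Fractional powers of orthogonal transforms are a standard tool in optics and signal processing \cite{OZK}. A fractional power is defined through an eigenbasis, so the first thing to ask about a transform is whether it has repeated eigenvalues. The discrete Fourier transform (DFT) has only the eigenvalues $\pm1,\pm\ii$, and their multiplicities depend on the dimension modulo four \cite{MP}. Its fractional powers therefore depend on a choice of eigenbasis, which is usually made with the help of a commuting second-difference matrix \cite{DS}.

The subject of this paper is the discrete cosine transform of Ahmed, Natarajan and Rao \cite{ANR}, on which the JPEG standard is based. It is the real orthogonal $N\times N$ matrix $C$ with entries
\begin{equation}\label{def_C}
C(k,n)=\sqrt{\frac2N}\,c_k\cos\frac{\pi k(2n+1)}{2N},\qquad 0\le k,n\le N-1,
\end{equation}
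where $c_0=1/\sqrt2$ and $c_k=1$ for $k\ge1$. This matrix is also called the DCT-II. It belongs to a family of eight cosine and eight sine transforms, labeled by the types I--VIII \cite{BYR,Strang}.

The transforms of types I, IV, V and VIII are symmetric, so their eigenvalues are $\pm1$. Their eigenvectors and fractional powers were studied by Pei and Yeh \cite{PY}, by Tseng \cite{Tseng} and by Pei and Hsue \cite{PH}. The transforms of types II, III, VI and VII are not symmetric. They include the matrix $C$ and the sine transform of type VII used in video coding \cite{HEVC}. Cariolaro, Erseghe and Kraniauskas \cite{CEK} computed the eigenvalues of $C$ numerically and conjectured that they are distinct for every $N$. On this basis they constructed a fractional cosine transform and described the pattern of real eigenvalues shown in Table \ref{tab}. As far as we know, the conjecture has remained open.

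\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $\lambda=1$ & $\lambda=-1$ & pairs with $\re\lambda>0$ & pairs with $\re\lambda<0$\\
\hline\hline
$N=4L$ & $0$ & $0$ & $L$ & $L$\\ \hline
$N=4L+1$ & $1$ & $0$ & $L$ & $L$\\ \hline
$N=4L+2$ & $1$ & $1$ & $L$ & $L$\\ \hline
$N=4L+3$ & $0$ & $1$ & $L+1$ & $L$\\ \hline
\end{tabular}
\caption{The multiplicities of $\pm1$ and the numbers of non-real conjugate pairs among the eigenvalues of $C$.}
\label{tab}
\end{table}

The difficulty is that the rows of $C$ are sampled at half-integers, while its columns are sampled at integers. Both are eigenvectors of second-difference matrices \cite{Strang}, but these two matrices have different spectra, and the construction of \cite{DS} does not produce a matrix commuting with $C$.

Our proof makes use of this mismatch. We show that the first entry and the sum of the entries of an eigenvector can only vanish together. When they both vanish, the norm of the sequence of partial sums can be computed from the rows of $C$ and also from its columns. The two results are weighted sums of squares, and every weight in the first is strictly larger than the corresponding weight in the second. Thus no eigenvector has a zero first entry, and every eigenspace is one-dimensional. This is a finite-dimensional version of the positive commutator method of Putnam \cite{Putnam} and Mourre \cite{Mourre}. For the sine transforms of types VI and VII a boundary term survives, and we control it with a compactly supported discrete Gaussian.

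We state our results in Section \ref{sec_results}, and we prove those concerning $C$ in Section \ref{sec_proofs}. The other seven non-symmetric transforms are treated in the Appendix.

\section{Results}\label{sec_results}

Throughout the paper we assume that $N\ge2$. Vectors are written in bold, and $v(k)$ is the $k$-th entry of $\bv$. We use the inner product $\langle\bu,\bv\rangle=\sum_k u(k)\overline{v(k)}$ and the corresponding norm. We will often use the following fact: if $Q$ is a real orthogonal matrix and $Q\bv=\lambda\bv$ with $\bv\ne\mathbf 0$, then $|\lambda|=1$ and $Q^\T\bv=\bar\lambda\bv$. In particular,
\begin{equation}\label{moduli}
|(Q\bv)(k)|=|(Q^\T\bv)(k)|=|v(k)|\quad\text{for all }k.
\end{equation}

Let us define the remaining non-symmetric transforms. Put $d_{N-1}=1/\sqrt2$ and $d_k=1$ for $k\le N-2$. The DST-II, the DCT-VI and the DST-VI are the orthogonal matrices
\begin{align*}
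S_2(k,n)&=\sqrt{\frac2N}\,d_k\sin\frac{\pi(k+1)(2n+1)}{2N}, &&0\le k,n\le N-1,\\
C_6(k,n)&=\frac{2}{\sqrt{2N-1}}\,c_kd_n\cos\frac{\pi k(2n+1)}{2N-1}, &&0\le k,n\le N-1,\\
S_6(k,n)&=\frac{2}{\sqrt{2N+1}}\sin\frac{\pi k(2n-1)}{2N+1}, &&1\le k,n\le N.
\end{align*}
The transforms of types III and VII are the transposes of those of types II and VI. The only property of the sixteen transforms that we take from the literature is their orthogonality \cite{BYR}.

The following theorem is our main result.

\begin{theorem}\label{thm_all}
For every $N\ge2$, each discrete cosine or sine transform of type II, III, VI or VII has $N$ distinct eigenvalues.
\end{theorem}

A symmetric orthogonal matrix of size $N\ge3$ always has a repeated eigenvalue. Thus for $N\ge3$ Theorem \ref{thm_all} says exactly which of the sixteen transforms have simple spectrum.

\subsection{The case of the DCT-II}

For the matrix \eqref{def_C} we can give a quantitative version of Theorem \ref{thm_all}.

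\begin{theorem}\label{thm_gap}
${}$
\begin{itemize}
\item[(i)] Every eigenvector $\bv$ of $C$ satisfies $v(0)\ne0$. In particular, all eigenvalues of $C$ are simple.
\item[(ii)] Any two distinct eigenvalues $\lambda$ and $\mu$ of $C$ satisfy $|\lambda-\mu|\ge 1/(35N^2)$.
\end{itemize}
\end{theorem}

The next result plays the same role for $C$ as the table of multiplicities does for the DFT.

\begin{theorem}\label{thm_count}
The matrix $C$ has $\lceil N/2\rceil$ eigenvalues with positive real part and $\lfloor N/2\rfloor$ eigenvalues with negative real part. They are distributed as shown in Table \ref{tab}.
\end{theorem}

These two theorems show that the fractional cosine transform involves no choice other than the branches of the logarithms of the eigenvalues.

\begin{corollary}\label{cor_frac}
Let $\bv_1,\dots,\bv_N$ be an eigenbasis of $C$, with eigenvalues $\lambda_1,\dots,\lambda_N$.
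\begin{itemize}
\item[(i)] A complex matrix $X$ satisfies $e^X=C$ if and only if $X\bv_j=\ell_j\bv_j$ for all $j$, where $e^{\ell_j}=\lambda_j$. For every $m\ge1$ the equation $X^m=C$ has exactly $m^N$ solutions.
\item[(ii)] A real matrix $X$ with $e^X=C$ exists if and only if $N\equiv0$ or $1\pmod 4$.
\end{itemize}
\end{corollary}

Our last result describes the eigenvalues for large $N$.

\begin{theorem}\label{thm_limit}
For every continuous function $f$ on the unit circle,
\begin{equation}\label{limit_law}
\lim_{N\to\infty}\frac1N\sum_{j=1}^N f(\lambda_j)=\frac2\pi\int_{-\pi/4}^{\pi/4}\big(f(e^{\ii\theta})+f(-e^{\ii\theta})\big)\Big(1-\frac{4|\theta|}{\pi}\Big)\dd\theta .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm_limit} implies that all but $o(N)$ eigenvalues lie on the two arcs $|\arg(\pm\lambda)|<\pi/4$. We do not know whether all of them do. We also do not know whether the bound in Theorem \ref{thm_gap}(ii) can be improved to the order $1/N$, which would be the best possible.
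\end{remark}

\section{Proofs}\label{sec_proofs}

In this section $h:=\pi/(2N)$. We define the weights
\begin{equation}\label{def_ab}
a_k:=\frac{1}{4\sin^2(kh)}\quad(1\le k\le N-1),\qquad b_k:=\frac{1}{4\sin^2((k+\frac12)h)}\quad(0\le k\le N-1).
\end{equation}
Since $(k+\frac12)h<\pi/2$, we have $a_k>b_k$ for $1\le k\le N-1$. We will need the orthogonal matrices of the DST-I and the DST-IV,
\begin{align*}
S_1(k,j)&=\sqrt{2/N}\,\sin(2kjh), &&1\le k,j\le N-1,\\
S_4(k,j)&=\sqrt{2/N}\,\sin\big((2k+1)(j+\tfrac12)h\big), &&0\le k,j\le N-1.
\end{align*}
Finally, let $V$ be the space of all $\bw\in\mathbb C^N$ such that $w(0)=0$ and $\sum_n w(n)=0$. The first row of $C$ is constant, so
\begin{equation}\label{first_row}
(C\bv)(0)=N^{-1/2}\sum_{n=0}^{N-1}v(n)\quad\text{for all }\bv\in\mathbb C^N.
\end{equation}

The proof of Theorem \ref{thm_gap} rests on the following identity.

\begin{lemma}\label{lem_identity}
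For every $\bw\in V$,
\begin{equation}\label{identity}
\sum_{k=1}^{N-1}a_k|(C\bw)(k)|^2=\sum_{k=0}^{N-1}b_k|(C^\T\bw)(k)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s(j):=w(0)+\dots+w(j)$. Since $s(N-1)=0$, summation by parts gives
\begin{equation}\label{parts}
\sum_{j=0}^{N-1}w(j)y(j)=\sum_{j=0}^{N-2}s(j)\big(y(j)-y(j+1)\big)
\end{equation}
for any sequence $y$. First we take $y(j)=\cos(k(2j+1)h)$ with $1\le k\le N-1$. Then $y(j)-y(j+1)=2\sin(kh)\sin(2k(j+1)h)$, and therefore
\[
(C\bw)(k)=2\sin(kh)\sum_{j=0}^{N-2}S_1(k,j+1)s(j).
\]
As $S_1$ is orthogonal, the left-hand side of \eqref{identity} equals $\sum_j|s(j)|^2$.

Next we take $y(j)=\cos(j(2k+1)h)$ with $0\le k\le N-1$. Then
\[
y(j)-y(j+1)=2\sin\big((k+\tfrac12)h\big)\sin\big((2k+1)(j+\tfrac12)h\big).
\]
The factor $c_0$ does not affect $C^\T\bw$, because $w(0)=0$. Hence
\[
(C^\T\bw)(k)=2\sin\big((k+\tfrac12)h\big)\sum_{j=0}^{N-1}S_4(k,j)s(j).
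\]
As $S_4$ is orthogonal, the right-hand side of \eqref{identity} also equals $\sum_j|s(j)|^2$.
\end{proof}

Lemma \ref{lem_identity} is enough for part (i) of Theorem \ref{thm_gap}. For part (ii) we need to know that the vectors in $V$ are not even approximate eigenvectors.

\begin{lemma}\label{lem_stable}
If $\bw\in V$ and $|\lambda|=1$, then $\|C\bw-\lambda\bw\|\ge\|\bw\|/(9N^2)$.
\end{lemma}

\begin{proof}
We begin by estimating the weights. For $1\le k\le N-1$ we have
\[
a_k-b_k=4a_kb_k\sin(h/2)\sin\big((2k+\tfrac12)h\big).
\]
The angle $(2k+\frac12)h$ lies between $\frac32h$ and $\pi-\frac32h$. The inequality $\sin x\ge2x/\pi$ on $[0,\pi/2]$ gives $\sin(h/2)\ge1/(2N)$ and $\sin(3h/2)\ge3/(2N)$, so that $a_k-b_k\ge3a_kb_k/N^2$. We also have $a_k,b_k\ge1/4$. Moreover $b_k\ge\frac49a_k$, because $\sin x/x$ is decreasing. Thus
\begin{equation}\label{weights}
a_k-b_k\ge\frac{3}{16N^2},\qquad a_k^2\le\frac{3N^2}{4}(a_k-b_k),\qquad b_k\le b_0\le N^2 .
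\end{equation}

Let $\br:=C\bw-\lambda\bw$ and $\br':=C^\T\bw-\bar\lambda\bw$. Since $\br'=-\bar\lambda C^\T\br$, these two vectors have the same norm, which we call $\epsilon$. We substitute the inequalities
\begin{align*}
|(C\bw)(k)|^2&\ge|w(k)|^2-2|w(k)||r(k)|,\\
|(C^\T\bw)(k)|^2&\le|w(k)|^2+2|w(k)||r'(k)|+|r'(k)|^2
\end{align*}
into \eqref{identity}, and we recall that $w(0)=0$ and $b_k<a_k$. This gives
\[
E^2:=\sum_{k=1}^{N-1}(a_k-b_k)|w(k)|^2\le2\sum_{k=1}^{N-1}a_k|w(k)|\big(|r(k)|+|r'(k)|\big)+b_0\epsilon^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{weights}, the right-hand side is at most $2\sqrt3\,NE\epsilon+N^2\epsilon^2$. Hence $E\le(2+\sqrt3)N\epsilon$. The first inequality in \eqref{weights} shows that $E\ge\sqrt3\,\|\bw\|/(4N)$. It remains to note that $4(2+\sqrt3)/\sqrt3<9$.
\end{proof}

\proofof{Theorem \ref{thm_gap}}
Assume that $C\bv=\lambda\bv$ and $v(0)=0$. Then $(C\bv)(0)=0$, and \eqref{first_row} shows that $\bv\in V$. Combining \eqref{identity} with \eqref{moduli} we obtain
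\[
\sum_{k=1}^{N-1}(a_k-b_k)|v(k)|^2=0,
\]
so $\bv=\mathbf0$. An eigenspace of dimension at least two would contain a nonzero vector with $v(0)=0$. Since $C$ is diagonalizable, all its eigenvalues are simple. This proves part (i).

To prove part (ii), put $\delta:=|\lambda-\mu|$. The eigenvectors corresponding to $\lambda$ and $\mu$ are orthogonal, and their span contains a unit vector $\bv$ with $v(0)=0$. This vector satisfies $\|C\bv-\lambda\bv\|\le\delta$. In particular $|(C\bv)(0)|\le\delta$, so by \eqref{first_row} the sum $\sigma:=\sum_n v(n)$ satisfies $|\sigma|\le\sqrt N\delta$. The vector
\[
\bw:=\bv-\frac{\sigma}{N-1}(0,1,\dots,1)^\T
\]
belongs to $V$, and $\|\bw-\bv\|=|\sigma|/\sqrt{N-1}\le\sqrt2\,\delta$. Lemma \ref{lem_stable} now gives
\[
(1+2\sqrt2)\delta\ge\|C\bw-\lambda\bw\|\ge\frac{1-\sqrt2\,\delta}{9N^2}.
\]
Therefore $1/\delta\le9(1+2\sqrt2)N^2+\sqrt2$, which is less than $35N^2$ for $N\ge2$. \qed

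\proofof{Theorem \ref{thm_count}}
We will factor $C$ and then use the continuity argument behind the inertia theorem of Ostrowski and Schneider \cite{OS}. Let $\beta_n:=(2n+1)h$, and let $D$ be the diagonal matrix with entries $D_n:=2\sin(\beta_n/2)$. These entries are positive and strictly increasing. Define a bidiagonal matrix $B$ by
\[
(B\bu)(k):=u(k)/c_k-u(k+1),\qquad0\le k\le N-1,
\]
with the convention $u(N)=0$. We have $\cos(N\beta_n)=0$ and
\[
\cos(k\beta_n)-\cos((k+1)\beta_n)=D_n\sin\big((k+\tfrac12)\beta_n\big),
\]
which shows that $BC=S_4D$. Thus $C=P^{-1}H$, where $P:=DB$ and $H:=DS_4D$. The matrix $H$ is symmetric and invertible.

Let us check that $\re\langle P\bv,\bv\rangle>0$ for all $\bv\ne\mathbf0$. We have $1/c_k\ge1$ and
\[
|v(k)|^2-\re\big(v(k+1)\overline{v(k)}\big)\ge\tfrac12\big(|v(k)|^2-|v(k+1)|^2\big).
\]
Summing by parts, with $D_{-1}:=0$, we obtain
\[
\re\langle P\bv,\bv\rangle\ge\frac12\sum_{k=0}^{N-1}(D_k-D_{k-1})|v(k)|^2>0.
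\]
The same positivity holds for $P_t:=(1-t)P+tI$ with $0\le t\le1$, so these matrices are invertible.

Suppose that $H\bv=\ii\tau P_t\bv$ for some real $\tau$ and some $\bv\ne\mathbf0$. Since $\langle H\bv,\bv\rangle$ is real, we get $\tau\re\langle P_t\bv,\bv\rangle=0$. Then $\tau=0$, which contradicts the invertibility of $H$. Thus no eigenvalue of $P_t^{-1}H$ lies on the imaginary axis, and the number of eigenvalues in each half-plane does not depend on $t$. It is therefore the same for $C$ as for $H$. By Sylvester's law of inertia, it is also the same as for $S_4$.

To find the inertia of $S_4$ we use a polynomial structure, as in \cite{MP}. We can write $\sin((k+\frac12)\beta)=\sin(\beta/2)\,p_k(\cos\beta)$, where $p_k$ is a polynomial of degree $k$ with positive leading coefficient. Hence the leading principal minor of $S_4$ of order $m$ is a positive multiple of the Vandermonde determinant
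\[
\prod_{0\le i<j<m}(\cos\beta_j-\cos\beta_i),
\]
whose sign is $(-1)^{m(m-1)/2}$. The ratios of consecutive minors have signs $+,-,+,\dots$. By Jacobi's rule, $S_4$ has $\lceil N/2\rceil$ positive and $\lfloor N/2\rfloor$ negative eigenvalues.

The non-real eigenvalues of $C$ come in conjugate pairs, and $\pm1$ have multiplicity at most one. So $1$ is an eigenvalue exactly when $\lceil N/2\rceil$ is odd, and $-1$ is an eigenvalue exactly when $\lfloor N/2\rfloor$ is odd. This gives Table \ref{tab}. \qed

\proofof{Corollary \ref{cor_frac}}
If $e^X=C$ or $X^m=C$, then $X$ commutes with $C$. It preserves each of the one-dimensional eigenspaces of $C$, and part (i) follows. If $N\equiv2$ or $3\pmod4$, then Table \ref{tab} gives $\det C=-1$, while $\det e^X>0$ for real $X$. In the other two cases $-1$ is not an eigenvalue, and the principal logarithm of $C$ is real. \qed

\proofof{Theorem \ref{thm_limit}}
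We will show that $C^2$ is locally a Toeplitz matrix, in the spirit of Kac, Murdock and Szeg\H{o} \cite{KMS}. The first step is to compute its entries. Fix $1\le k\le N-1$ and $0\le n\le N-1$, and put
\[
\alpha:=\frac{\pi k}{N},\qquad\beta:=\frac{\pi(n+\frac12)}{N},\qquad y_m:=\cos\big((m+\tfrac12)\alpha\big),\qquad z_m:=\cos(m\beta).
\]
The sequence $W_m:=y_{m+1}z_m-y_mz_{m+1}$ satisfies $W_m-W_{m-1}=2(\cos\alpha-\cos\beta)y_mz_m$. Its end values are
\[
W_{N-1}=(-1)^{k+n}\cos(\alpha/2)\sin\beta,\qquad W_{-1}=\cos(\alpha/2)(\cos\beta-1).
\]
Since $C^2(k,n)=\frac2N\sum_{m=0}^{N-1}c_my_mz_m$, we obtain
\begin{equation}\label{C2}
C^2(k,n)=\frac{\cos(\alpha/2)}{N}\left(\frac{(-1)^{k+n}\sin\beta+1-\cos\beta}{\cos\alpha-\cos\beta}+\sqrt2-2\right).
\end{equation}

Now fix $x\in(0,\pi)$ and let $n_N:=\lfloor Nx/\pi\rfloor$. Let $U_N$ be the operator on $\ell^2(\mathbb Z)$ whose $(i,j)$ entry is $C^2(n_N+i,n_N+j)$ when both indices lie in $\{0,\dots,N-1\}$, and is zero otherwise. By \eqref{C2}, this entry converges to $\gamma_{i-j}$ as $N\to\infty$, where
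\[
\gamma_j:=\frac{(-1)^j\cos(x/2)+\sin(x/2)}{\pi(\frac12-j)}.
\]
On $(-\pi,\pi)$, the functions $e^{\ii p/2}$ and $-\ii\,\mathrm{sgn}(p)e^{\ii p/2}$ have the Fourier coefficients $(-1)^j/(\pi(\frac12-j))$ and $1/(\pi(\frac12-j))$, respectively. Therefore the numbers $\gamma_j$ are the Fourier coefficients of the unimodular function
\[
g(p):=\exp\Big(\frac{\ii}{2}\big(p-x\,\mathrm{sgn}(p)\big)\Big),
\]
and the operator $U$ with entries $\gamma_{i-j}$ is unitary. The operators $U_N$ are contractions that converge weakly to the unitary operator $U$, so they converge strongly. It follows that $U_N^m\to U^m$ strongly for every $m\ge0$. In particular,
\begin{equation}\label{even_powers}
C^{2m}(n_N,n_N)\to\frac1{2\pi}\int_{-\pi}^{\pi}g(p)^m\dd p=\frac1\pi\int_0^\pi\cos\frac{m(p-x)}{2}\dd p .
\end{equation}

To treat the odd powers, let $\mathbf e_0$ be the unit vector of $\ell^2(\mathbb Z)$ supported at $0$. Then $C^{2m+1}(n_N,n_N)$ is the inner product of $U_N^m\mathbf e_0$ with row $n_N$ of $C$, shifted by $n_N$. The first vector converges in norm. The second is a unit vector with entries $O(N^{-1/2})$, so it converges weakly to zero. Thus $C^{2m+1}(n_N,n_N)\to0$.

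The normalized trace $N^{-1}\tr C^m$ is the average of $C^m(n_N,n_N)$ over $x\in(0,\pi)$. By dominated convergence,
\[
\frac1N\tr C^{2m+1}\to0,\qquad\frac1N\tr C^{2m}\to\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\cos\frac{m(p-x)}2\dd p\dd x .
\]
These limits are the moments of $\pm e^{\ii\theta}$, where the sign is fair, $\theta=(p-x)/4$, and $p,x$ are uniform on $(0,\pi)$, all three being independent. The density of $\theta$ is $\frac4\pi(1-4|\theta|/\pi)$ on $[-\pi/4,\pi/4]$. This proves \eqref{limit_law} for $f(z)=z^m$ with $m\ge0$. Negative powers follow by conjugation, and general $f$ by uniform approximation. \qed

\appendix
\section{The remaining transforms}

In this appendix we complete the proof of Theorem \ref{thm_all}. Transposition does not change the eigenvalues, so it is enough to consider $S_2$, $C_6$ and $S_6$.

\subsection{The case of the DST-II}

Let $J$ be the matrix that reverses the order of the entries, and let $K$ be the diagonal matrix with entries $(-1)^n$. The definitions give $JS_2=CK$, $CJ=KC$ and $KJ=(-1)^{N-1}JK$. Hence
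\[
JS_2J=CKJ=(-1)^{N-1}KCK .
\]
Thus $S_2$ is orthogonally similar to $(-1)^{N-1}C$, and Theorem \ref{thm_gap} applies.

\subsection{The case of the DCT-VI}

Put $M:=2N-1$ and $h:=\pi/M$, and define $a_k$ and $b_k$ by \eqref{def_ab} with this value of $h$. We still have $a_k>b_k$ for $1\le k\le N-1$. We will use the orthogonal matrices of the DST-V and the DST-VIII,
\begin{align*}
S_5(k,j)&=\frac2{\sqrt M}\sin(2kjh), &&1\le k,j\le N-1,\\
S_8(k,j)&=\frac2{\sqrt M}\,d_kd_j\sin\big((2k+1)(j+\tfrac12)h\big), &&0\le k,j\le N-1.
\end{align*}

Assume that $C_6\bv=\lambda\bv$ and $v(0)=0$. It is enough to show that $\bv=\mathbf0$. The equation $(C_6\bv)(0)=0$ means that $\sum_n d_nv(n)=0$. Let $s(j):=v(0)+\dots+v(j)$. We apply \eqref{parts} to the vector with entries $d_nv(n)$, whose partial sums are $s(j)$ for $j\le N-2$. This gives
\[
(C_6\bv)(k)=2\sin(kh)\sum_{j=0}^{N-2}S_5(k,j+1)s(j),\qquad1\le k\le N-1.
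\]
Next, the sequence $y(j)=\cos(j(2k+1)h)$ satisfies $y(N)=-y(N-1)$. Summation by parts therefore gives
\[
\sum_{j=0}^{N-1}v(j)y(j)=\sum_{j=0}^{N-1}d_j^2\,s(j)\big(y(j)-y(j+1)\big).
\]
Since $v(0)=0$, it follows that
\[
(C_6^\T\bv)(k)=2\sin\big((k+\tfrac12)h\big)\sum_{j=0}^{N-1}S_8(k,j)\,d_js(j),\qquad0\le k\le N-1.
\]
Using \eqref{moduli} and the orthogonality of $S_5$ and $S_8$ we obtain
\[
\sum_{k=1}^{N-1}a_k|v(k)|^2=\sum_{j=0}^{N-2}|s(j)|^2\le\sum_{j=0}^{N-1}d_j^2|s(j)|^2=\sum_{k=1}^{N-1}b_k|v(k)|^2 .
\]
As $a_k>b_k$, this forces $\bv=\mathbf0$.

\subsection{The case of the DST-VI}

Put $M:=2N+1$ and $h:=\pi/M$. Vectors are now indexed by $1,\dots,N$. We define the positive weights
\begin{equation}\label{def_omega}
\omega_k:=\frac1{4\sin^2((k-\frac12)h)}-\frac1{4\sin^2(kh)}=\frac12\int_{(k-1/2)h}^{kh}\frac{\cos y}{\sin^3y}\dd y,\qquad1\le k\le N.
\end{equation}
Assume that $S_6\bv=\lambda\bv$ and
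\begin{equation}\label{condition}
\sum_{n=1}^N(2n-1)v(n)=0 .
\end{equation}
As this is a single linear condition, it is again enough to show that $\bv=\mathbf0$.

\medskip\noindent{\bf Step 1: the identity.}
Let $t(j):=v(j)+\dots+v(N)$ for $1\le j\le N$, and $t(N+1):=0$. Summation by parts gives
\[
(S_6^\T\bv)(k)=2\sin\big((k-\tfrac12)h\big)\sum_{j=1}^N\frac2{\sqrt M}\cos\big((2k-1)(j-\tfrac12)h\big)\,t(j).
\]
The matrix in the last sum is the DCT-VIII, which is orthogonal. By \eqref{moduli},
\begin{equation}\label{dst_first}
\sum_{k=1}^N\frac{|v(k)|^2}{4\sin^2((k-\frac12)h)}=\sum_{j=1}^N|t(j)|^2 .
\end{equation}

Next we define an even function on $\{-N,\dots,N\}$ by $F(j):=t(|j|+1)$. Let
\[
\widehat F(k):=M^{-1/2}\sum_{|j|\le N}F(j)e^{-2\ii jkh}
\]
be its DFT. Condition \eqref{condition} says that $\widehat F(0)=0$. From the formula $\sin((2n-1)kh)=\sin(kh)\sum_{|j|<n}e^{-2\ii jkh}$ we get
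\begin{equation}\label{Fhat}
\lambda v(k)=(S_6\bv)(k)=2\sin(kh)\widehat F(k),\qquad1\le k\le N .
\end{equation}
Parseval's identity now gives
\[
\sum_{k=1}^N\frac{|v(k)|^2}{4\sin^2(kh)}=\frac12\sum_{|j|\le N}|F(j)|^2=\sum_{j=1}^N|t(j)|^2-\frac12|F(0)|^2 .
\]
Subtracting this from \eqref{dst_first} we obtain
\begin{equation}\label{dst_identity}
E^2:=\sum_{k=1}^N\omega_k|v(k)|^2=\frac12|F(0)|^2 .
\end{equation}
We will show that $|F(0)|\le1.3E$. Since $1.3^2<2$, this implies $E=0$, and hence $\bv=\mathbf0$.

\medskip\noindent{\bf Step 2: splitting the boundary term.}
Let $m:=\lfloor M/4\rfloor\ge1$ and $u:=mh$, so that $\pi/7\le u\le\pi/4$. Let $X+m$ be a binomial random variable with parameters $2m$ and $1/2$. Then
\[
|X|\le m,\qquad\mathbb E X^2=m/2,\qquad\mathbb E\,e^{2\ii khX}=\cos^{2m}(kh).
\]
We write $F(0)=\mathbb E[F(0)-F(X)]+\mathbb E F(X)$. In the first term we use $F(0)-F(j)=v(1)+\dots+v(|j|)$. In the second we use Fourier inversion, $\widehat F(0)=0$ and \eqref{Fhat}. The result is
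\[
F(0)=\sum_{k=1}^m f_kv(k)+\lambda\sum_{k=1}^N g_kv(k),\qquad f_k:=\mathbb P(|X|\ge k),\quad g_k:=\frac{\cos^{2m}(kh)}{\sqrt M\sin(kh)} .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|F(0)|\le\big(\sqrt{I_1}+\sqrt{I_2}\big)E,\qquad I_1:=\sum_{k=1}^m\frac{f_k^2}{\omega_k},\quad I_2:=\sum_{k=1}^N\frac{g_k^2}{\omega_k}.
\end{equation}

\medskip\noindent{\bf Step 3: estimating $I_1$.}
For $k\le m$ the integral in \eqref{def_omega} runs over $y\le\pi/4$, where $\cos y/\sin^3y\ge2^{-1/2}y^{-3}$. Thus
\[
\omega_k\ge\frac1{4\sqrt2\,h^2}\left(\frac1{(k-\frac12)^2}-\frac1{k^2}\right)\ge\frac1{4\sqrt2\,h^2k^2(k-\frac12)} .
\]
We also have $k^2(k-\frac12)\le\frac12\big(k^4-(k-1)^4\big)$, since the difference of the two sides is $(k-1)^2(k-\frac12)$. Let $X'$ be an independent copy of $X$, and let $Y:=\min(|X|,|X'|)$. Then $f_k^2=\mathbb P(Y\ge k)$ and $Y^4\le X^2X'^2$. Therefore
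\begin{equation}\label{I1}
I_1\le2\sqrt2\,h^2\,\mathbb E Y^4\le2\sqrt2\,h^2\,\frac{m^2}4=\frac{u^2}{\sqrt2}.
\end{equation}

\medskip\noindent{\bf Step 4: estimating $I_2$.}
The integrand in \eqref{def_omega} is decreasing, so $\omega_k\ge h\cos(kh)/(4\sin^3(kh))$. Since $Mh=\pi$, this gives
\[
I_2\le\frac4\pi\sum_{k=1}^N\sin(kh)\cos^{4m-1}(kh).
\]
We apply the inequality $(A+B)^{4m}-(A-B)^{4m}\ge8mA^{4m-1}B$, valid for $A,B\ge0$, with $A=\cos(kh)\cos(h/2)$ and $B=\sin(kh)\sin(h/2)$. It shows that
\[
\sin(kh)\cos^{4m-1}(kh)\le\frac{\cos^{4m}((k-\frac12)h)-\cos^{4m}((k+\frac12)h)}{8m\sin(h/2)\cos^{4m-1}(h/2)} .
\]
The right-hand side telescopes, and $(N+\frac12)h=\pi/2$. Hence
\begin{equation}\label{I2}
I_2\le\frac4\pi\cdot\frac1{8m\tan(h/2)}\le\frac1{\pi u}.
\end{equation}

By \eqref{CS}, \eqref{I1} and \eqref{I2} we have $|F(0)|\le\big(2^{-1/4}u+(\pi u)^{-1/2}\big)E$. The factor in parentheses is a convex function of $u$. It equals $1.219\ldots$ at $u=\pi/7$ and $1.297\ldots$ at $u=\pi/4$, so it is less than $1.3$ on the whole interval. Together with \eqref{dst_identity}, this shows that $\bv=\mathbf0$ and completes the proof of Theorem \ref{thm_all}. \qed

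\end{document}
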